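\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\fa{\mathfrak{a}}
\def\fp{\mathfrak{p}}
\def\ord{\operatorname{ord}}
\def\cht{\hat{h}}
\def\mand{\qquad\text{and}\qquad}

\begin{document}

\title[Transcendence of Canonical Heights]{Transcendence of Canonical Heights
for Sequences of Polynomials of Slowly Growing Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonical heights of algebraic points are conjectured to be zero or
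transcendental. We prove this for the heights attached to sequences of
polynomials such as $X^{d_k}+c$, provided that $d_k\ge(\log k)^5$ for
large $k$. The conjecture for a single polynomial remains open, but we show
that an algebraic value of the canonical height of a fixed integer $\alpha$,
$|\alpha|\ge2$, under $X^d+c$ of bounded degree over $\Q$ must have
logarithmic height above $\exp(d^{1/5})$ when $d$ is large. Both results come
from a new lower bound for approximations to $e^{\beta n}$ at several values
of $n$, in which a power of $\log\log n$ takes the place of the factor
$\log n$ in the classical bound of K.~Mahler (1953).
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $f$ be a polynomial of degree $d\ge2$ with algebraic coefficients and let
$f^{(k)}$ be its $k$th iterate. The \textit{canonical height} of an algebraic
number $\alpha$ is
\[
\cht_f(\alpha)=\lim_{k\to\infty}d^{-k}h\bigl(f^{(k)}(\alpha)\bigr),
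\]
see~\cite{CallSilv}. Kawaguchi~\cite{Kaw} has extended this construction to
suitable sequences $\mathbf f=(f_k)_{k\ge1}$ of maps of degrees $d_k\ge2$, for
which one puts
\begin{equation}
\label{eq:height}
\cht_{\mathbf f}(\alpha)=\lim_{k\to\infty}
\frac{h(f_k\circ\cdots\circ f_1(\alpha))}{d_1\cdots d_k}.
\end{equation}

A conjecture which goes back to Silverman, see~\cite{Nguyen}, asserts that
$\cht_f(\alpha)$ is always zero or transcendental. The \textit{exponential} of
$\cht_f(\alpha)$ is well understood: Dubickas~\cite{Dub} has proved its
transcendence for many integer orbits, and Nguyen~\cite{Nguyen} has determined
when it is algebraic. When it is algebraic, the conjecture follows from the
Hermite--Lindemann theorem. Otherwise these results do not decide whether an
individual value $\cht_f(\alpha)$ is transcendental, or even irrational.

The difficulty is easy to locate. If an orbit of integers $a_k$ under the maps
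$X^{d_k}+c$ tends to $+\infty$ and has canonical height $\beta$, then
\begin{equation}
\label{eq:approx}
\bigl|a_ke^{-\beta n_k}-1\bigr|\le\exp(-\delta n_{k+1}),
\qquad n_k=d_1\cdots d_k,
\end{equation}
for some $\delta>0$ and all large $k$. So one needs to know that $e^{\beta n}$
is not too close to an integer when $\beta$ is algebraic. Mahler~\cite{Mahler}
has shown that the distance from $e^n$ to the nearest integer satisfies
\begin{equation}
\label{eq:Mahler}
\|e^n\|>\exp(-cn\log n),\qquad n\ge2,
\end{equation}
and Nesterenko and Waldschmidt~\cite{NW} give a bound of the same shape for
$e^{\beta n}$. Whether the factor $\log n$ can be removed is a well-known
problem of Mahler, see~\cite{Wald}. Because of this factor, these bounds
contradict~\eqref{eq:approx} only if $d_{k+1}/\log n_k$ is unbounded. This
condition already fails for $d_k=k+1$.

\subsection{New results}
We use many terms of the orbit at the same time. Theorem~\ref{thm:multi} shows
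that among suitably spaced integers $n_1\mid\cdots\mid n_m$, with $m$ of order
$\log\log n_m/\log\log\log n_m$, at least one obeys a version
of~\eqref{eq:Mahler} with a power of $\log\log n$ instead of $\log n$.

From this we deduce in Theorem~\ref{thm:height} that the
height~\eqref{eq:height} is zero or transcendental at every algebraic point,
for all sequences of monic polynomials with a proportional gap below the
leading term and integral coefficients of moderate size, as soon as
\begin{equation}
\label{eq:growth}
d_k\ge(\log k)^5\qquad\text{for all large $k$}.
\end{equation}
This falls short of the conjecture itself, which concerns constant degrees.
In that case we only obtain the quantitative
Theorem~\ref{thm:fixed}. We also give applications to prime-representing
constants and to the problem of Mahler along geometric progressions.

The proof is an extrapolation in the style of Gel'fond, carried out with one
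variable for each approximation and with rapidly decreasing degrees, as in the
work of Roth~\cite{Roth}. We can afford to enlarge the set of points only by a
constant factor, so we need a zero estimate which is sharp up to a constant
independent of the number of variables. We prove it by the method developed for
Dyson's lemma by Esnault and Viehweg~\cite{EV} and Nakamaye~\cite{Nak}, using
the multiplicity arguments of Philippon~\cite{Phil} and Faltings~\cite{Falt}.

The idea of combining separated weights with derivatives along the graph of the
exponential function, and of controlling them through a nef divisor on a
blow-up, appears in the proof by OpenAI~\cite{OpenAI} that $\pi$ has
irrationality exponent $2$; see also~\cite{LJZ}. There the approximations are
additive coordinates and their number is fixed. Here they are multiplicative
coordinates and their number grows with $n$, so all estimates have to be uniform
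in the dimension.

\subsection{General notation and conventions}
Number fields are regarded as subfields of $\CC$. We write $h$ for the absolute
logarithmic Weil height of an algebraic number or of a projective point, and
use~\cite{BomGub} as a reference for its properties. Two of them are needed
repeatedly.
\begin{itemize}
\item If $\gamma\ne0$ lies in a number field of degree $D$, then
\begin{equation}
\label{eq:Liouville}
|\gamma|\ge e^{-Dh(\gamma)}.
\end{equation}
\item If $Q_1,\ldots,Q_N\in\Z[X_1,\ldots,X_t]$ have length at most $\ell\ge1$
and degree at most $e_i$ in $X_i$, then for any algebraic point
$\mathbf x=(x_1,\ldots,x_t)$ we have
\begin{equation}
\label{eq:polyheight}
h(1:Q_1(\mathbf x):\cdots:Q_N(\mathbf x))\le\log\ell+\sum_{i=1}^te_ih(x_i).
\end{equation}
\end{itemize}
Here the \textit{length} of a polynomial is the sum of the absolute values of
its coefficients.

For a multi-index $\tau$ we write $|\tau|$ for the sum of its entries and
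$\tau!$ for the product of their factorials. The notations $U\ll V$ and
$U=O(V)$ have their usual meaning. In Section~\ref{sec:multi} the implied
constants depend only on the parameters $D$ and $H$ of
Theorem~\ref{thm:multi}. Elsewhere they may depend on the fixed data of the
statement being proved.

\section{Main Results}

\subsection{Approximations to $e^{\beta n}$ at several scales}
All our results rest on the following bound.

\begin{theorem}
\label{thm:multi}
For any integer $D\ge1$ and real $H\ge1$ there is an effectively computable
constant $c_1=c_1(D,H)$ with the following property. Let $\K$ be a number field
of degree at most $D$, let $\beta\in\K$ with $0<|\beta|\le H$ and let
$m\ge c_1$. Let $1=n_0\mid n_1\mid\cdots\mid n_m$ be positive integers such that
\begin{equation}
\label{eq:separated}
n_j/n_{j-1}>(m+1)^{4(m+1)},\qquad j=1,\ldots,m,
\end{equation}
and
\begin{equation}
\label{eq:enough}
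h(\beta)+\log n_m\le(m-1)!.
\end{equation}
Then for any $a_1,\ldots,a_m\in\K$ with $h(a_j)\le Hn_j$ we have
\[
\bigl|a_je^{-\beta n_j}-1\bigr|>\exp\bigl(-c_1m^3n_j\log(n_m/n_1)\bigr)
\]
for at least one $j\in\{1,\ldots,m\}$.
\end{theorem}

The point is that the logarithm in the exponent involves only the ratio
$n_m/n_1$, while $\log n_m$ enters only through~\eqref{eq:enough}. This leads to
a transcendence criterion.

\begin{theorem}
\label{thm:criterion}
Let $(d_k)$ be a sequence of positive integers satisfying~\eqref{eq:growth} and
let $n_k=d_1\cdots d_k$. Let $\beta\in\CC^*$. Suppose that there are $\delta>0$
and elements $a_k$ of a fixed number field, with $h(a_k)=O(n_k)$, such
that~\eqref{eq:approx} holds for all large $k$. Then $\beta$ is transcendental.
\end{theorem}

\subsection{Transcendence of canonical heights}
Given $\delta\in(0,1]$ and $B\ge1$, we say that a polynomial in $\CC[X]$ is
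\textit{$(\delta,B)$-lacunary} if it has the form $X^d+g(X)$, where $d\ge2$,
$\deg g\le(1-\delta)d$ and $g$ has length at most $B^d$.

\begin{theorem}
\label{thm:height}
Let $\mathbf f=(f_k)_{k\ge1}$ be a sequence of polynomials over the ring of
integers of a number field, whose degrees $d_k$ satisfy~\eqref{eq:growth}.
Suppose that, for some $\delta$ and $B$, all conjugates of all $f_k$ are
$(\delta,B)$-lacunary. Then for every algebraic number $\alpha$ the
limit~\eqref{eq:height} exists and is either zero or transcendental.
\end{theorem}

For instance, if $a_1=1$ and $a_k=a_{k-1}^k+1$ for $k\ge2$, then
$\lim_{k\to\infty}(\log a_k)/k!$ is transcendental.

For a single polynomial we have the following weaker statement.

\begin{theorem}
\label{thm:fixed}
Let $c,\alpha\in\Z$ with $|\alpha|\ge2$ and let $D\ge1$. There is an effectively
computable constant $c_2(c,\alpha,D)$ such that for $d\ge c_2(c,\alpha,D)$ and
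$f(X)=X^d+c$, the number $\cht_f(\alpha)$ is not an algebraic number of degree
at most $D$ and logarithmic height at most $\exp(d^{1/5})$.
\end{theorem}

By comparison, a direct application of~\cite{NW} excludes logarithmic heights
only up to a constant multiple of $d$.

\subsection{Applications to prime-representing constants and to powers of $e$}
Let $d_1\ge1$ and $d_2,d_3,\ldots\ge2$ be integers. Following
Mills~\cite{Mills}, consider the set $\cW$ of real $A>1$ for which
$\lfloor A^{d_1\cdots d_k}\rfloor$ is prime for every $k\ge1$. It is non-empty
by a theorem of Matom\"aki~\cite{Mat}. For $d_k=k$, Saito and
Takeda~\cite{ST} have proved that its least element is transcendental. We show
that so is the logarithm of this element.

\begin{theorem}
\label{thm:Mills}
If $(d_k)$ satisfies~\eqref{eq:growth}, then $\cW$ has a least element $A$, and
$\log A$ is transcendental. In particular, this applies to the least $A>1$ such
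that $\lfloor A^{k!}\rfloor$ is prime for all $k\ge1$.
\end{theorem}

Our last result improves~\eqref{eq:Mahler} for almost all terms of a geometric
progression.

\begin{theorem}
\label{thm:powers}
For any fixed integer $b\ge2$, the inequality
\[
\bigl\|e^{b^k}\bigr\|>\exp\bigl(-b^k(\log k)^5\bigr)
\]
holds for all but $O(x/\log\log x)$ positive integers $k\le x$, as
$x\to\infty$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:multi}}
\label{sec:multi}

\subsection{Preliminaries}
We use Siegel's lemma in the following form, which is a consequence
of~\cite[Theorem~2.9.19]{BomGub}.

\begin{lemma}
\label{lem:Siegel}
Consider at most $M$ homogeneous linear equations in $N\ge2DM$ unknowns over a
number field of degree at most $D$. If the coefficient vector of every
non-trivial equation has projective height at most $h_0\ge0$, then there is a
non-zero solution in $\Z^N$ with all entries at most $N^{1/2}e^{h_0}$ in
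absolute value.
\end{lemma}

Next is a standard consequence of Hermite's interpolation formula.

\begin{lemma}
\label{lem:Schwarz}
Let $M\ge1$ and $S_1\ge S\ge1$ be integers and let $\varphi$ be an entire
function with $|\varphi^{(t)}(s)|\le t!\,\Delta$ for all integers $0\le s<S$
and $0\le t<M$. Then for every integer $x$ with $S\le x\le S_1$ we have
\[
|\varphi(x)|\le2\cdot3^{-SM}\max_{|z|=4S_1}|\varphi(z)|
+2S\Delta\,(22S_1/S)^{SM}.
\]
\end{lemma}

\begin{proof}
Let $\Pi(z)=\prod_{s=0}^{S-1}(z-s)^M$ and let $\varphi_s$ be the Taylor
polynomial of $\varphi$ at $s$ of degree less than $M$. By the residue theorem,
\[
2\pi i\,\frac{\varphi(x)}{\Pi(x)}
=\int_{|z|=4S_1}\frac{\varphi(z)\,dz}{\Pi(z)(z-x)}
-\sum_{s=0}^{S-1}\int_{|z-s|=1/2}\frac{\varphi_s(z)\,dz}{\Pi(z)(z-x)}.
\]
We have $|\Pi(x)|\le S_1^{SM}$. On the large circle $|\Pi(z)|\ge(3S_1)^{SM}$ and
$|z-x|\ge3S_1$. On the circle $|z-s|=1/2$ we have $|\varphi_s(z)|\le2\Delta$,
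$|z-x|\ge1/2$ and
\[
|\Pi(z)|^{1/M}\ge2^{-S}s!\,(S-1-s)!\ge8^{-S}S!\ge(S/22)^S.
\]
These bounds give the result.
\end{proof}

\subsection{A zero estimate}
\label{sec:zero}
Let $m\ge2$ and $r=m+1$. On $\cG=\CC\times(\CC^*)^m$, with coordinates
$X,Y_1,\ldots,Y_m$, we consider the commuting derivations
\[
\partial_0=\frac{\partial}{\partial X}
+\sum_{j=1}^mb_jY_j\frac{\partial}{\partial Y_j}
\mand
\partial_j=Y_j\frac{\partial}{\partial Y_j},\quad j=1,\ldots,m,
\]
where $b_1,\ldots,b_m$ are non-zero integers. Let $T,L_0,\ldots,L_m$ be positive
integers with
\begin{equation}
\label{eq:degsep}
T>r^{4r}L_1\mand L_j>r^{4r}L_{j+1},\quad j=1,\ldots,m-1.
\end{equation}
Put $T_0=T$ and $T_j=L_j$ for $j\ge1$. For $\tau=(\tau_0,\ldots,\tau_m)$ we set
\[
\partial^\tau=\partial_0^{\tau_0}\cdots\partial_m^{\tau_m}
\mand w(\tau)=\sum_{i=0}^m\frac{\tau_i}{T_i}.
\]
In this subsection $F\in\CC[X,Y_1,\ldots,Y_m]$ is a non-zero polynomial with
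\begin{equation}
\label{eq:degF}
\deg_XF\le L_0\mand\deg_{Y_j}F\le L_j,\quad j=1,\ldots,m.
\end{equation}
All the polynomials $\partial^\tau F$ also satisfy~\eqref{eq:degF}.

\begin{lemma}
\label{lem:curve}
If $\Gamma\subseteq\cG$ is an irreducible curve on which $\partial^\tau F$
vanishes for all $\tau$ with $w(\tau)\le1/r$, then $X$ is constant on $\Gamma$.
\end{lemma}

\begin{proof}
For $t=0,\ldots,r$, let $\fa_t$ be the ideal of the coordinate ring of $\cG$
generated by the $\partial^\tau F$ with $w(\tau)\le t/r^2$. We can choose an
irreducible component $Z_t$ of the zero set of $\fa_t$ so that
\[
\Gamma\subseteq Z_r\subseteq\cdots\subseteq Z_0\ne\cG.
\]
Since $\dim\cG=r$, we have $Z_t=Z_{t+1}$ for some $t$. Call this variety $Z$,
let $e\ge1$ be its codimension, and let $R$ be the local ring of $\cG$ along
$Z$, with maximal ideal $\fp$. The ring $R/\fa_tR$ has finite length, say
$\mu$.

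Let $v_i$ be the image of $\partial_i$ in the normal space of $Z$ at its generic
point. We call $I\subseteq\{0,\ldots,m\}$ a \textit{basis} if $(v_i)_{i\in I}$
is a basis of this space. We claim that
\begin{equation}
\label{eq:exchange}
\prod_{i\in I}T_i\le r^{4r}\prod_{j\in J}L_j
\qquad\text{for any bases $I$ and $J$ with $0\notin J$.}
\end{equation}

To bound $\mu$ from below, choose $g_i\in\fp$, $i\in I$, such that the matrix
$(\partial_ig_j)_{i,j\in I}$ is the identity modulo $\fp$. Let
$\sigma^{(1)},\ldots,\sigma^{(N)}$ be the multi-indices supported on $I$ with
$w(\sigma)\le r^{-2}$, listed so that $|\sigma|$ does not decrease. By the
Leibniz rule, the sets
\[
\mathfrak q_k=\{g\in R:~\partial^{\sigma^{(l)}}g\in\fp
\text{ for all }l\le k\},\qquad k=0,\ldots,N,
\]
are ideals, and $\prod_{i\in I}g_i^{\sigma^{(k)}_i}$ lies in $\mathfrak q_{k-1}$
but not in $\mathfrak q_k$. Moreover $\fa_t\subseteq\mathfrak q_N$, because
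$\fa_{t+1}\subseteq\fp$. Hence
\[
\mu\ge N\ge\frac{1}{e!\,r^{2e}}\prod_{i\in I}T_i.
\]

To bound $\mu$ from above, note that $X$ and the $Y_j$ with $j\notin J$ form a
transcendence basis of $\CC(Z)$. Over the field generated by these variables,
$Z$ is a closed point of the torus with coordinates $Y_j$, $j\in J$, with the
same local ring $R$. It is an isolated zero of $\fa_t$, and so it is an isolated
zero of $e$ general linear combinations of the generators of $\fa_t$.
By~\eqref{eq:degF} and the B\'ezout inequality on $(\PP^1)^e$,
see~\cite[Section~12.2]{Fulton}, we get $\mu\le e!\prod_{j\in J}L_j$. Since
$(e!)^2r^{2e}\le r^{4r}$, this proves~\eqref{eq:exchange}.

Now assume that $X$ is not constant on $Z$. Then $v_1,\ldots,v_m$ span the
normal space, so there is a basis $J$ with $0\notin J$. If $v_0\ne0$, we can
replace some $j\in J$ by $0$ and obtain another basis.
Then~\eqref{eq:exchange} gives $T\le r^{4r}L_j$, contrary to~\eqref{eq:degsep}.

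Thus $v_0=0$, and $Z$ is invariant under the flow of $\partial_0$. In other
words, if $g$ vanishes on $Z$ and $(x,y_1,\ldots,y_m)\in Z$, then
\[
g(x+z,y_1u^{b_1},\ldots,y_mu^{b_m})=0
\]
whenever $u=e^z$. The functions $z$ and $e^z$ are algebraically independent, so
this holds for all $z\in\CC$ and $u\in\CC^*$. Differentiating in $u$ at
$(z,u)=(0,1)$ we find
\[
b_1v_1+\cdots+b_mv_m=0.
\]
Let $i\ge1$ be the least index with $v_i\ne0$. As $b_i\ne0$, the vectors
$v_{i+1},\ldots,v_m$ span the normal space, so there is a basis
$J\subseteq\{i+1,\ldots,m\}$. Replacing a suitable $j\in J$ by $i$ and
using~\eqref{eq:exchange}, we get $L_i\le r^{4r}L_j$, which again
contradicts~\eqref{eq:degsep}. So $X$ is constant on $Z$, and hence on $\Gamma$.
\end{proof}

\begin{lemma}
\label{lem:zero}
Let $\cP\subseteq\cG$ be a finite set of points with distinct $X$-coordinates.
If $\partial^\tau F(P)=0$ for all $P\in\cP$ and all $\tau$ with
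$w(\tau)<1-1/r$, then
\[
T\,\#\cP\le27\,r!\,L_0.
\]
\end{lemma}

\begin{proof}
Near $P\in\cP$ we use the analytic coordinates
\[
u_0=X-X(P)\mand u_j=\log\bigl(Y_j/Y_j(P)\bigr)-b_ju_0,\quad j=1,\ldots,m,
\]
in which $\partial_i=\partial/\partial u_i$. The ideal
$(u_0^{T_0},\ldots,u_m^{T_m})$ has finite colength, so it comes from an ideal of
the algebraic local ring at $P$, of multiplicity $T_0\cdots T_m$. These ideals
define an ideal sheaf $\cI$ on $(\PP^1)^r\supseteq\cG$ which is trivial outside
$\cP$. Let $\pi$ be the blow-up of $\cI$, let $\cE$ be its exceptional divisor
and let $\cL$ be a divisor on $(\PP^1)^r$ of multidegree $(L_0,\ldots,L_m)$. We
claim that
\[
\cD=\pi^*\cL-(1-2/r)\cE
\]
is nef.

Suppose that $\cD$ has negative degree on an irreducible curve. This curve is
not contracted by $\pi$, since $-\cE$ is $\pi$-ample. So it is the strict
transform of a curve $\Gamma\subseteq(\PP^1)^r$, and
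\begin{equation}
\label{eq:negative}
\cL\cdot\Gamma<(1-2/r)\sum_\gamma\mu_\gamma,
\qquad\text{where}\quad\mu_\gamma=\min_{0\le i\le m}T_i\ord_\gamma u_i
\end{equation}
and $\gamma$ runs over the branches of $\Gamma$ at points of $\cP$. In
particular, $\Gamma$ meets $\cP$.

If $w(\tau)\le1/r$, the expansion of $\partial^\tau F$ at a point of $\cP$
contains only monomials $u^\sigma$ with $w(\sigma)\ge1-2/r$. As
$\ord_\gamma u^\sigma\ge w(\sigma)\mu_\gamma$, we see
from~\eqref{eq:negative} that $\partial^\tau F$, viewed as a section of
$\mathcal O(\cL)$, vanishes on $\Gamma$. By Lemma~\ref{lem:curve}, the function
$X$ is constant on $\Gamma$. Hence $\Gamma$ contains exactly one point
$P\in\cP$, and some $Y_j$ is non-constant on $\Gamma$. Since $u_0=0$ on
$\Gamma$, we obtain
\[
\sum_\gamma\mu_\gamma\le L_j\sum_\gamma\ord_\gamma\bigl(Y_j-Y_j(P)\bigr)
\le L_j\deg(Y_j|_\Gamma)\le\cL\cdot\Gamma,
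\]
which contradicts~\eqref{eq:negative}. This proves the claim.

By Kleiman's theorem~\cite[Theorem~1.4.9]{Laz}, a nef divisor has non-negative
top self-intersection. Also, $-(-\cE)^r$ is the sum of the multiplicities of
$\cI$ at the points of $\cP$, see~\cite[Section~1.6.B]{Laz}. Therefore
\[
0\le\cD^r=\bigl(r!\,L_0-(1-2/r)^r\,T\,\#\cP\bigr)L_1\cdots L_m.
\]
It remains to note that $(1-2/r)^r\ge1/27$ for $r\ge3$.
\end{proof}

\subsection{Concluding the proof}
Let $C$ be a large integer, to be chosen in terms of $D$ and $H$, and put
$c_1=16C^2$. No implied constant below depends on $C$.

\subsubsection*{--- Choice of parameters:}\quad
We set $r=m+1$, $\Lambda=\log(n_m/n_1)$ and
\begin{gather*}
S=\lceil Cr\Lambda\rceil,\qquad S_1=200DS,\qquad \kappa=Cr^2S,\\
T=Cr^4n_m,\qquad U=ST,\qquad E=\frac{U}{Cr},\qquad
L_0=\left\lceil\frac{6DU}{r!}\right\rceil,\\
L_j=r^2n_m/n_j,\qquad b_j=n_j/n_1,\qquad j=1,\ldots,m.
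\end{gather*}
Then~\eqref{eq:degsep} follows from~\eqref{eq:separated}, and we use the
notation of Section~\ref{sec:zero}. We note that
\begin{equation}
\label{eq:balance}
\kappa n_jL_j=U,\quad j=1,\ldots,m,\mand L_0\le7DU/r!,
\end{equation}
where the second relation holds because $U\ge n_m\ge r!$.

Assume that the conclusion of the theorem fails. Since
$\kappa\le c_1m^3\Lambda$, we can then write
\begin{equation}
\label{eq:eps}
a_j=e^{\beta n_j+\varepsilon_j},\qquad|\varepsilon_j|\le2e^{-\kappa n_j},
\qquad j=1,\ldots,m.
\end{equation}

Let $\Omega=\sum_{j=1}^mb_jL_j=mr^2n_m/n_1$. By~\eqref{eq:separated} and the
inequality $C\le m$, we have $\log\Omega\le2\Lambda$ and $U\le n_m^3$. Together
with~\eqref{eq:enough} and~\eqref{eq:balance}, this gives
\begin{equation}
\label{eq:costs}
\begin{gathered}
T\log\Omega\le2E,\qquad S_1\sum_{j=1}^mL_jn_j\le200DE,\\
L_0\bigl(\log U+h(\beta)\bigr)\le\frac{21DU}{rm}\le21DE.
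\end{gathered}
\end{equation}
In particular, the number of monomials allowed by~\eqref{eq:degF} is
$e^{O(E)}$. Each of $m$, $n_1$ and $S$ is at most $E$.

\subsubsection*{--- The auxiliary polynomial:}\quad
Let $X^{\lambda_0}Y^\lambda$, where
$Y^\lambda=Y_1^{\lambda_1}\cdots Y_m^{\lambda_m}$, be one of these monomials and
let $\omega=\sum_{j=1}^mb_j\lambda_j\le\Omega$. Then
$\partial^\tau(X^{\lambda_0}Y^\lambda)=Q(X)Y^\lambda$ with
\[
Q(X)=\lambda_1^{\tau_1}\cdots\lambda_m^{\tau_m}
\left(\frac{d}{dX}+\omega\right)^{\tau_0}X^{\lambda_0}.
\]
The polynomial $Q$ has non-negative integer coefficients, and the binomial
theorem shows that $Q(x)\le\Omega^{|\tau|}(x+\tau_0)^{\lambda_0}$ for $x\ge0$.
As $S_1n_1\ll U$, it follows from~\eqref{eq:costs} that
\begin{equation}
\label{eq:Q}
Q(x)\le e^{O(E)}\qquad\text{for $|\tau|\le2T$ and $0\le x\le4HS_1n_1$.}
\end{equation}

Consider the points
\[
P_s=(sn_1\beta,a_1^s,\ldots,a_m^s)\in\cG,\qquad s=0,\ldots,S_1-1.
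\]
We look for a non-zero $F\in\Z[X,Y_1,\ldots,Y_m]$ which
satisfies~\eqref{eq:degF} and
\begin{equation}
\label{eq:system}
\partial^\tau F(P_s)=0\qquad\text{for $0\le s<S$ and $w(\tau)<1$.}
\end{equation}
Since $T_i\ge r^2$ for all $i$, a comparison of volumes shows that the number of
equations is at most
\[
S\left(1+\frac1r\right)^r\frac{TL_1\cdots L_m}{r!}
\le\frac{3U}{r!}L_1\cdots L_m\le\frac{L_0L_1\cdots L_m}{2D}.
\]
If $w(\tau)<1$ then $|\tau|\le T$. So, by~\eqref{eq:Q}, the coefficients of each
equation are values at $(\beta,a_1,\ldots,a_m)$ of integer polynomials of length
$e^{O(E)}$ and of partial degrees at most $L_0,S_1L_1,\ldots,S_1L_m$.
By~\eqref{eq:polyheight} and~\eqref{eq:costs}, each equation has height $O(E)$.
Lemma~\ref{lem:Siegel} now provides $F$, of length $e^{O(E)}$.

The same use of~\eqref{eq:polyheight}, followed by~\eqref{eq:Liouville}, shows
that for $0\le s<S_1$ and $w(\tau)<1$ we have
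\begin{equation}
\label{eq:lower}
\partial^\tau F(P_s)=0\qquad\text{or}\qquad
|\partial^\tau F(P_s)|\ge e^{-O(E)}.
\end{equation}

\subsubsection*{--- Extrapolation:}\quad
For $z\in\CC$ put
\[
P(z)=\bigl(zn_1\beta,e^{z(\beta n_1+\varepsilon_1)},\ldots,
e^{z(\beta n_m+\varepsilon_m)}\bigr),
\]
so that $P(s)=P_s$. From~\eqref{eq:costs} and~\eqref{eq:Q} we get
\begin{equation}
\label{eq:growthF}
|\partial^\tau F(P(z))|\le e^{O(E)}
\qquad\text{for $|\tau|\le2T$ and $|z|\le4S_1$.}
\end{equation}

Fix $\tau$ with $w(\tau)<1-1/r$ and let $\varphi(z)=\partial^\tau F(P(z))$.
Differentiation in $z$ acts as
$n_1\beta\partial_0+\varepsilon_1\partial_1+\cdots+\varepsilon_m\partial_m$,
and thus
\[
\frac{\varphi^{(t)}(s)}{t!}=\sum_{|\sigma|=t}
\frac{(n_1\beta)^{\sigma_0}\varepsilon_1^{\sigma_1}\cdots
\varepsilon_m^{\sigma_m}}{\sigma!}\,\partial^{\tau+\sigma}F(P_s).
\]
Let $0\le s<S$ and $t\le T/(2r)$. By~\eqref{eq:system}, a non-zero term has
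$w(\sigma)>1/r$, and therefore $\sum_{j=1}^m\sigma_j/L_j>1/(2r)$. For such a
term, \eqref{eq:balance} gives
\[
\sum_{j=1}^m\kappa n_j\sigma_j=U\sum_{j=1}^m\frac{\sigma_j}{L_j}
>\frac{U}{2r}=\frac{CE}{2}.
\]
The sum of $(Hn_1)^{\sigma_0}2^{\sigma_1+\cdots+\sigma_m}/\sigma!$ over all
$\sigma$ equals $e^{Hn_1+2m}=e^{O(E)}$. Hence~\eqref{eq:eps}
and~\eqref{eq:growthF} imply that
\begin{equation}
\label{eq:small}
|\varphi^{(t)}(s)|\le t!\,e^{-CE/2+O(E)}.
\end{equation}

Now let
\[
\eta=\frac{1}{8\log(4400D)}\mand M=\lceil\eta T/r\rceil.
\]
For large $C$ we have $M\le2\eta T/r\le T/(2r)$ and
$\eta CE\le SM\le2\eta CE$. In particular,
$(22S_1/S)^{SM}\le e^{CE/4}$. Lemma~\ref{lem:Schwarz},
with~\eqref{eq:growthF} and~\eqref{eq:small}, yields
\begin{equation}
\label{eq:upper}
|\partial^\tau F(P_s)|\le e^{-\eta CE+O(E)}+e^{-CE/4+O(E)},
\qquad S\le s<S_1.
\end{equation}

\subsubsection*{--- Applying the zero estimate:}\quad
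We choose $C$ so large that~\eqref{eq:upper} rules out the second alternative
in~\eqref{eq:lower}. Then $\partial^\tau F(P_s)=0$ whenever $0\le s<S_1$ and
$w(\tau)<1-1/r$. Since $\beta\ne0$, the points $P_s$ have distinct
$X$-coordinates. By Lemma~\ref{lem:zero} and~\eqref{eq:balance},
\[
200DU=S_1T\le27\,r!\,L_0\le189DU.
\]
This contradiction proves the theorem.

\section{Proof of Theorem~\ref{thm:criterion}}

\subsection{Bounding the degrees from above}
Very large values of $d_k$ are excluded by the classical estimate for a single
approximation. We need the following special case of the main theorem
of~\cite{NW}.

\begin{lemma}
\label{lem:NW}
Let $\K$ be a number field, $\beta\in\K^*$ and $H\ge1$. There is a constant
$c_3=c_3(\K,\beta,H)$ such that
\[
|e^{\beta n}-a|\ge\exp(-c_3n\log n)
\]
for all integers $n\ge2$ and all $a\in\K^*$ with $h(a)\le Hn$.
\end{lemma}

Suppose that the number $\beta$ in Theorem~\ref{thm:criterion} is algebraic.
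Choose a number field $\K$ containing $\beta$ and all $a_k$, and choose
$H\ge\max\{1,|\beta|\}$ with $h(a_k)\le Hn_k$ for all $k$.

Comparing Lemma~\ref{lem:NW} with~\eqref{eq:approx}, we get
$d_{k+1}\ll\log n_k$. So for large $k$ we have
$\log n_{k+1}\le\log n_k+\sqrt{\log n_k}$, and thus
$\sqrt{\log n_{k+1}}\le\sqrt{\log n_k}+1/2$. It follows that
\begin{equation}
\label{eq:notlarge}
\log n_k\le k^2\mand d_k\ll k^2
\end{equation}
for all large $k$.

\subsection{Concluding the proof}
Let $x$ be a large integer and put
\begin{equation}
\label{eq:m}
\ell=\log x,\qquad m=\left\lceil\frac{3\ell}{\log\ell}\right\rceil,
\qquad\rho=(m+1)^{4(m+1)}.
\end{equation}
By Stirling's formula,
\begin{equation}
\label{eq:Stirling}
(m-1)!=x^{3+o(1)}\mand\log\rho\ll\ell.
\end{equation}

Let $k_1=x$ and let $k_{j+1}$ be the least index with
$n_{k_{j+1}}>\rho n_{k_j}$. Since $d_k\ge2$ for large $k$, we have
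$n_{k_1}>\rho$ and $k_{j+1}-k_j\ll\ell$, so that $k_m\le2x$. The minimality of
$k_{j+1}$ gives $n_{k_{j+1}}/n_{k_j}\le\rho d_{k_{j+1}}$. Hence,
by~\eqref{eq:notlarge} and~\eqref{eq:Stirling},
\[
\log(n_{k_m}/n_{k_1})\ll m\ell\mand h(\beta)+\log n_{k_m}\le(m-1)!.
\]
Thus Theorem~\ref{thm:multi} applies to $n_{k_1},\ldots,n_{k_m}$ and
$a_{k_1},\ldots,a_{k_m}$. In view of~\eqref{eq:approx}, it shows that
\[
d_{k_j+1}\ll m^4\ell\ll\ell^5/(\log\ell)^4
\]
for some $j$. For large $x$ this contradicts~\eqref{eq:growth}.

\section{Proofs of Theorems~\ref{thm:height} and~\ref{thm:fixed}}

\subsection{Growth of escaping orbits}
Both proofs use the following elementary estimate.

\begin{lemma}
\label{lem:escape}
Let $f_1,f_2,\ldots\in\CC[X]$ be $(\delta,B)$-lacunary polynomials of degrees
$d_1,d_2,\ldots$ and let $n_k=d_1\cdots d_k$. Let $z_0\in\CC$ and
$z_k=f_k(z_{k-1})$. If $|z_{k_0}|\ge(2B)^{2/\delta}$ for some $k_0$, then there
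is $G>0$ such that
\[
\bigl|\log|z_k|-Gn_k\bigr|\le\tfrac12\exp(-\delta Gn_{k+1}/4),
\qquad k\ge k_0.
\]
\end{lemma}

\begin{proof}
For $|z|\ge(2B)^{2/\delta}\ge4$ we have
\[
\bigl|f_k(z)z^{-d_k}-1\bigr|\le B^{d_k}|z|^{-\delta d_k}
\le\tfrac14|z|^{-\delta d_k/2}.
\]
Put $y_k=\log|z_k|$. By induction, for $k\ge k_0$ we get $y_{k+1}\ge y_k>1$ and
\[
|y_{k+1}-d_{k+1}y_k|\le\tfrac12\exp(-\delta d_{k+1}y_k/2).
\]
The sequence $d_{k+1}y_k$ is increasing. We divide by $n_{k+1}$ and sum, using
$n_{k+i}\ge2^in_k$. This shows that $y_k/n_k$ has a limit $G$ and that
\[
|y_k-Gn_k|\le\tfrac12\exp(-\delta d_{k+1}y_k/2),\qquad k\ge k_0.
\]
In particular $0<Gn_k\le2y_k$, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:height}}
Let $\K$ be a Galois extension of $\Q$, of degree $D$, which contains $\alpha$
and the coefficients of all $f_k$. Put
$\alpha_k=f_k\circ\cdots\circ f_1(\alpha)$ and $n_k=d_1\cdots d_k$. The
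polynomials $f_k$ are monic with integral coefficients, so the denominator ideal
of $\alpha_k$ is the $n_k$th power of that of $\alpha$. If $q$ is the norm of
the latter, then
\[
Dh(\alpha_k)=n_k\log q+\sum_\sigma\log\max\{1,|\sigma(\alpha_k)|\},
\]
where $\sigma$ runs over the Galois group of $\K$.

Let $\Sigma$ be the set of $\sigma$ for which the sequence $\sigma(\alpha_k)$ is
unbounded. For $\sigma\in\Sigma$, let $G_\sigma>0$ be the constant which
Lemma~\ref{lem:escape} attaches to this sequence. We see that the
limit~\eqref{eq:height} exists and that
\[
D\cht_{\mathbf f}(\alpha)=\log q+\sum_{\sigma\in\Sigma}G_\sigma.
\]
Now set
\[
\beta=2D\cht_{\mathbf f}(\alpha)\mand
a_k=q^{2n_k}\prod_{\sigma\in\Sigma}|\sigma(\alpha_k)|^2.
\]
As $\K$ is stable under complex conjugation, we have $a_k\in\K$, and clearly
$h(a_k)\ll n_k$. By Lemma~\ref{lem:escape}, the inequality~\eqref{eq:approx}
holds for all large $k$, with some positive constant in place of $\delta$. If
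$\beta\ne0$, it is transcendental by Theorem~\ref{thm:criterion}.

\subsection{Proof of Theorem~\ref{thm:fixed}}
The polynomial $f$ is $(1,B)$-lacunary with $B=\max\{1,|c|\}$. For large $d$ we
have $|f(\alpha)|\ge4B^2$, so Lemma~\ref{lem:escape} applies with $k_0=1$ and
$G=\beta$, where $\beta=\cht_f(\alpha)$. Taking $k=1$ in it, we get
$1/2\le\beta\le2\log|\alpha|$ for large $d$. Let
\[
m=\bigl\lfloor d^{1/5}(\log d)^{-1/2}\bigr\rfloor,\qquad n_j=d^{(m+1)j},
\qquad a_j=\bigl|f^{((m+1)j)}(\alpha)\bigr|.
\]
With $H=3\log|\alpha|$, Lemma~\ref{lem:escape} gives
\[
h(a_j)\le Hn_j\mand\bigl|a_je^{-\beta n_j}-1\bigr|\le\exp(-dn_j/8),
\qquad j=1,\ldots,m.
\]

Suppose that $\beta$ has degree at most $D$ and $h(\beta)\le\exp(d^{1/5})$.
For large $d$, the condition~\eqref{eq:separated} holds because $d>(m+1)^4$,
and~\eqref{eq:enough} holds because $\log n_m\le d$ and
$\log\bigl((m-1)!\bigr)\gg d^{1/5}(\log d)^{1/2}$. Theorem~\ref{thm:multi} then implies that
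\[
d\ll m^5\log d\le d(\log d)^{-3/2},
\]
which bounds $d$ effectively.

\section{Proofs of Theorems~\ref{thm:Mills} and~\ref{thm:powers}}

\subsection{Proof of Theorem~\ref{thm:Mills}}
The set $\cW$ is bounded below by $2^{1/d_1}$. It contains its infimum $A$,
since the integer part is continuous from the right. Put $n_k=d_1\cdots d_k$ and
$p_k=\lfloor A^{n_k}\rfloor$.

Fix a large $k$. Let $q_k=p_k$, and for $i\ge k$ let $q_{i+1}$ be the least
prime exceeding $q_i^{d_{i+1}}$. By a theorem of Ingham~\cite{Ingham}, the
interval $(y,y+y^{2/3}]$ contains a prime for every large $y$. As
$d_{i+1}\ge3$, we obtain
\begin{equation}
\label{eq:nested}
q_i^{d_{i+1}}<q_{i+1}\le q_i^{d_{i+1}}+q_i^{2d_{i+1}/3}<(q_i+1)^{d_{i+1}}-1.
\end{equation}
So $q_i^{1/n_i}$ increases while $(q_i+1)^{1/n_i}$ strictly decreases, and the
limit $A_*$ of the former sequence satisfies $\lfloor A_*^{n_i}\rfloor=q_i$ for
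all $i\ge k$.

Suppose that $q_{k+1}<p_{k+1}$. Then $A_*<A$. For $i<k$ the integer
$p_i^{n_k/n_i}$ is at most $A^{n_k}$, hence at most $p_k\le A_*^{n_k}$, and so
$\lfloor A_*^{n_i}\rfloor=p_i$. This means that $A_*\in\cW$, which is
impossible.

Therefore $p_{k+1}\le q_{k+1}$, and~\eqref{eq:nested} gives
\[
1\le\frac{A^{n_k}}{p_k}\le\frac{A^{n_{k+1}}}{p_k^{d_{k+1}}}
<\frac{p_{k+1}+1}{p_k^{d_{k+1}}}\le1+2p_k^{-d_{k+1}/3}.
\]
Thus~\eqref{eq:approx} holds for all large $k$ with $a_k=p_k$, $\beta=\log A$
and $\delta=\beta/4$, and Theorem~\ref{thm:criterion} completes the proof.

\subsection{Proof of Theorem~\ref{thm:powers}}
Call $k$ \textit{exceptional} if the inequality of the theorem fails. By dyadic
summation, it is enough to count exceptional $k\in(x,2x]$ for large $x$. Define
$\ell$, $m$ and $\rho$ by~\eqref{eq:m}, and let $g\ll\ell$ be the least integer
with $b^g>\rho$.

Suppose that a subinterval of $(x,2x]$ of length at most $\ell^2$ contains $mg$
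exceptional integers. Taking every $g$th of them, we find exceptional
$k_1<\cdots<k_m$ with $k_{j+1}-k_j\ge g$. By~\eqref{eq:Stirling}, the integers
$n_j=b^{k_j}$ satisfy~\eqref{eq:separated} and~\eqref{eq:enough} with
$\beta=1$. We apply Theorem~\ref{thm:multi} with $\K=\Q$, $H=2$ and $a_j$ the
integer nearest to $e^{n_j}$, and obtain
\[
\ell^5\ll m^3\ell^2\ll\ell^5/(\log\ell)^3,
\]
which is false for large $x$.

Hence every such subinterval contains fewer than $mg\ll\ell^2/\log\ell$
exceptional integers, and $(x,2x]$ contains $O(x/\log\log x)$ of them.

\begin{thebibliography}{99}

\bibitem{BomGub} E. Bombieri and W. Gubler,
\textit{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem{CallSilv} G. S. Call and J. H. Silverman,
`Canonical heights on varieties with morphisms',
\textit{Compositio Math.}, \textbf{89} (1993), 163--205.

\bibitem{Dub} A. Dubickas,
`Transcendency of some constants related to integer sequences of polynomial
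iterations', \textit{Ramanujan J.}, \textbf{57} (2022), 569--581.

\bibitem{EV} H. Esnault and E. Viehweg,
`Dyson's lemma for polynomials in several variables (and the theorem of Roth)',
\textit{Invent. Math.}, \textbf{78} (1984), 445--490.

\bibitem{Falt} G. Faltings,
`Diophantine approximation on abelian varieties',
\textit{Ann. of Math.}, \textbf{133} (1991), 549--576.

\bibitem{Fulton} W. Fulton,
\textit{Intersection theory}, 2nd ed., Springer-Verlag, Berlin, 1998.

\bibitem{Ingham} A. E. Ingham,
`On the difference between consecutive primes',
\textit{Quart. J. Math.}, \textbf{8} (1937), 255--266.

\bibitem{Kaw} S. Kawaguchi,
`Canonical heights for random iterations in certain varieties',
\textit{Int. Math. Res. Notices}, \textbf{2007} (2007), Art. rnm023.

\bibitem{Laz} R. Lazarsfeld,
\textit{Positivity in algebraic geometry I}, Springer-Verlag, Berlin, 2004.

\bibitem{LJZ} J. Liu, K. Jiang and P. Zhang,
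`Irrationality exponents of logarithms of positive rational numbers',
\textit{Preprint}, 2026, available at \url{https://arxiv.org/abs/2610.10192}.

\bibitem{Mahler} K. Mahler,
`On the approximation of logarithms of algebraic numbers',
\textit{Philos. Trans. Roy. Soc. London Ser. A}, \textbf{245} (1953), 371--398.

\bibitem{Mat} K. Matom\"aki,
`Prime-representing functions',
\textit{Acta Math. Hungar.}, \textbf{128} (2010), 307--314.

\bibitem{Mills} W. H. Mills,
`A prime-representing function',
\textit{Bull. Amer. Math. Soc.}, \textbf{53} (1947), 604.

\bibitem{Nak} M. Nakamaye,
`Dyson's lemma and a product theorem',
\textit{Invent. Math.}, \textbf{121} (1995), 355--377.

\bibitem{NW} Yu. V. Nesterenko and M. Waldschmidt,
`On the approximation of the values of exponential function and logarithm by
algebraic numbers', \textit{Mat. Zapiski}, \textbf{2} (1996), 23--42, available
at \url{https://arxiv.org/abs/math/0002047}.

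\bibitem{Nguyen} K. D. Nguyen,
`Transcendence of polynomial canonical heights',
\textit{Math. Ann.}, \textbf{387} (2023).

\bibitem{OpenAI} OpenAI,
`The irrationality exponent of $\pi$ is 2',
\textit{Preprint}, 2026, available at \url{https://github.com/openai/math}.

\bibitem{Phil} P. Philippon,
`Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs',
\textit{Bull. Soc. Math. France}, \textbf{114} (1986), 355--383.

\bibitem{Roth} K. F. Roth,
`Rational approximations to algebraic numbers',
\textit{Mathematika}, \textbf{2} (1955), 1--20.

\bibitem{ST} K. Saito and W. Takeda,
`Topological properties and algebraic independence of sets of
prime-representing constants',
\textit{Mathematika}, \textbf{68} (2022), 429--453.

\bibitem{Wald} M. Waldschmidt,
`Open Diophantine problems',
\textit{Moscow Math. J.}, \textbf{4} (2004), 245--305.

\end{thebibliography}
\end{document}
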